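\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{Def}{Definition}[section]
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\begin{center}
{\LARGE\bf Hodge numbers of the two-dimensional\\[1ex] fishnet integrals}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Hodge numbers of the Calabi--Yau motives attached to the two-dimensional fishnet Feynman integrals are calculated for all fishnet graphs. They are given by the Kauffman bracket of the tangle formed by the rapidity lines. The monodromy is shown to be irreducible, and the same formula gives the number of independent periods. The proofs are given for arbitrary Baxter lattices with rational rapidities.
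\end{abstract}

\section{Introduction}

This paper deals with the Calabi--Yau varieties attached to the two-dimensional fishnet integrals by Duhr, Klemm, Loebbert, Nega and Porkert \cite{D22}. A piece of the square lattice with $\ell$ internal vertices defines a double cover of $(\PP^1)^\ell$, and the Feynman integral is a Hermitian combination of the periods of its holomorphic form. The Picard--Fuchs systems were worked out in \cite{D22,D24} for the traintracks with at most three vertices and for the $2\times2$ window. Four-point limits were treated in \cite{D23}, and hypergeometric solutions for track-like graphs were found in \cite{FLPS}. The problem of describing these geometries in general, together with the role of the Yangian in them, was raised in \cite{D22}. To our knowledge, neither the number of periods nor the Hodge numbers were known for a general graph, or for a general rectangle.

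The usual count by an Euler characteristic does not apply here, because the exponents around every face add up to an integer. For the window, the complement of the branch locus has Euler characteristic $26$, while there are $20$ periods. The double covers are singular, and their singularities become worse as the graph grows.

We solve this problem for every fishnet graph, and more generally for the integrable graphs built on Baxter lattices \cite{Bax,Zam}. The Hodge polynomial turns out to be a coefficient of a Kauffman bracket \cite{Kau}, that is, a Jones polynomial of a tangle.

The proof adds crossings one at a time. Each crossing acts either by a twist or by Katz's middle convolution \cite{Katz}. These are the sheaf versions of the operators $(x_i-x_{i+1})^\alpha$ and $\partial_i^\alpha$ that permute the parameters of a Lax operator \cite{DM}. Yangian invariance of the integrals is known \cite{CKLMZ,KLM}, but we need it on the diagonals as well, so we derive it again. We follow only the zero modes and one higher generator, as is done for Feynman integrals in \cite{D24} and for Bethe vectors in \cite{HLPRS}. The invariance leaves only two local exponents along $x_i=x_{i+1}$, and this forces the Temperley--Lieb relations.

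Hodge numbers of a middle convolution depend on the degrees of the Hodge bundles \cite{DS}, which are hard to follow in many variables. We avoid them by sending all rapidities to zero and proving that the Hodge numbers do not change on the way. Related ideas appear in \cite{BFM}, where Hodge polynomials of KZ motives are computed by nearby cycles, and in \cite{DV}, where Hodge filtrations are deformed with a twisting parameter.

The text is arranged in the following way. Section~\ref{Not} describes Baxter lattices and fixes the notation. Section~\ref{TC} defines the Hodge structures. The main result is stated in section~\ref{Main} and applied to fishnets in section~\ref{Fish}. The two lemmas on which it rests are proved in appendices~\ref{ApA} and~\ref{ApB}, and the result itself in appendix~\ref{ApC}.

\section{Baxter lattices and notation}\label{Not}

\begin{Def}
A Baxter lattice is a collection of $n$ simple arcs, called lines, in the lower half-plane with $2n$ distinct endpoints on the real axis. Only transversal double crossings occur, and two lines cross at most once. Each line $a$ carries a rapidity $\theta(a)\in\QQ\cap[0,1)$, and crossing lines have different rapidities.
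\end{Def}

We number the endpoints from left to right and colour the faces like a checkerboard, with the unbounded face white. The segment between the endpoints $2i-1$ and $2i$ borders a black face $v(i)$. The graph $G$ of the lattice has the black faces as vertices and the crossings as edges. The vertices $v(i)$ are called external, and the remaining $\ell$ vertices internal. The lattice is {\it proper} if $v(1),\dots,v(n)$ are distinct.

At a crossing $e$, name the two lines $a$ and $b$ so that turning $a$ counterclockwise onto $b$ sweeps the black angles. We set
\begin{equation}\label{alpha}
\alpha_e=\theta(a)-\theta(b),\qquad
w_e=\begin{cases}y,&\alpha_e>0,\\ 1,&\alpha_e<0,\end{cases}
\end{equation}
where $y$ is a formal variable. We also write $d_k$ for the rapidity of the line ending at $k$ minus that of the line ending at $k+1$.

We use four moves. The first two insert a line without crossings whose endpoints get the numbers $k$ and $k+1$. The other two add a crossing of the lines ending at $k$ and $k+1$, next to the real axis. Here $d_k$ is taken before the move.
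\begin{itemize}
\item {\it Black cup}, $k=2i-1$. The graph acquires an isolated vertex $v(i)$.
\item {\it White cup}, $k=2i$. The former vertex $v(i)$ becomes $v(i)=v(i+1)$.
\item {\it Edge}, $k=2i$. An edge with $\alpha=-d_k$ joins $v(i)$ and $v(i+1)$.
\item {\it Spike}, $k=2i-1$. A new vertex $v(i)$ is joined to the former one by an edge with $\alpha=d_k$.
\end{itemize}

The next statement is a version of a standard fact on planar networks \cite{CIM}.

\begin{lemma}\label{moves}
Every Baxter lattice is obtained from the empty one by these moves.
\end{lemma}

\begin{proof}
Choose a line $c$ that cuts off a minimal bounded region $R$. No other line lies in $R$. If nothing crosses $c$, it is a cup and can be removed. Otherwise consider the triangles in $R$ bounded by the real axis and by initial segments of two lines, at least one of the two segments being uncrossed. The first line crossing $c$ gives such a triangle. Take a minimal one. If its second side were crossed, the first line crossing that side would end on the base and give a smaller triangle of the same kind. Hence the triangle is a face, and its apex is removed by undoing an edge or a spike.
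\end{proof}

\subsection{Notation}

Let $A$ be a set of edges, viewed as a spanning subgraph of $G$. We denote by $b_0(A)$ the number of its components without external vertices, and by $b_1(A)$ the number of its independent cycles. The partition $\pi(A)$ of $\{1,\dots,n\}$ puts $i$ and $j$ in one block when $v(i)$ and $v(j)$ lie in one component. Let $\pi_0$ be the partition into singletons. We define
\begin{equation}\label{state}
\wt(A)=(1+y)^{b_0(A)}\Bigl(\frac{1+y}{y}\Bigr)^{b_1(A)}\prod_{e\in A}(-w_e),
\qquad
\sH(y)=(-1)^\ell\sum_{\pi(A)=\pi_0}\wt(A).
\end{equation}

All varieties are complex and quasi-projective. Let $g$ be a product of rational powers of invertible functions. Then $L(g)$ denotes the trivial line bundle with connection $d+d\log g$, and also its local system. It is a direct summand of the direct image of the constant sheaf on a cyclic cover, so it has Hodge type $(0,0)$.

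By a Hodge module we mean a direct summand of a complexified mixed Hodge module \cite{Sai}. The Grothendieck group $K_0(X)$ of Hodge modules on $X$ is a $\ZZ[y^{\pm1}]$-module, where $y$ acts as the Tate twist $(-1)$. We write $[Y]$ for the class of the constant sheaf on $Y$, pushed to $X$ with compact supports. Every class has at each point a Hodge polynomial
\[
\chi_y=\sum_{k,p}(-1)^k\dim\gr_F^p\mathcal H^k\;y^p .
\]

For a function $f$ we denote by $\psi_{f,0}$ the unipotent nearby cycles, without the perverse shift, and put
\[
\psi_{f,\beta}M=\psi_{f,0}\bigl(M\otimes L(f^{-\beta})\bigr),\qquad\beta\in\QQ .
\]
The embeddings of $\{f=0\}$ and of its complement are denoted by $\iota$ and $\jmath$. All sheaf operations are derived.

\section{Twisted cohomology}\label{TC}

Assign a complex variable $z_v$ to each vertex of $G$. Let $U$ be the set where $z_v\ne z_{v'}$ for every edge $e=vv'$, and put
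\begin{equation}
g=\prod_{e=vv'}(z_v-z_{v'})^{\alpha_e},\qquad L=L(g),\qquad
\rho:U\to\CC^n,\quad x_i=z_{v(i)}.
\end{equation}
For a proper lattice the fibre $U_x$ is the complement of a hyperplane arrangement in $\CC^\ell$. Our main object is
\begin{equation}\label{V}
V_x=\operatorname{Im}\bigl(H^\ell_c(U_x,L)\to H^\ell(U_x,L)\bigr).
\end{equation}
Over a dense open subset of $\CC^n$ these spaces form a variation $V$ of pure Hodge structure of weight $\ell$. Its Hodge numbers are $h^p=\dim\gr_F^pV_x$.

We recall how the Hodge filtration is computed \cite{EV,Tim}. Let $Z$ be smooth and projective, and let $D=\bigcup D_s$ be a simple normal crossing divisor. Suppose that $g$ is invertible on $Z\setminus D$ and has order $\beta_s$ along $D_s$. For a vector $m$ of integers put
\[
H^{p,q}(m)=H^q\bigl(Z,\Omega^p(\log D)(-\textstyle\sum m_sD_s)\bigr).
\]
Define $m^c$ and $m^*$ by $\beta_s+m^c_s\in(0,1]$ and $\beta_s+m^*_s\in[0,1)$. Then
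\begin{equation}\label{EV}
\gr_F^pH_c^{p+q}(Z\setminus D,L(g))=H^{p,q}(m^c),\qquad
\gr_F^pH^{p+q}(Z\setminus D,L(g))=H^{p,q}(m^*),
\end{equation}
and the natural map between the two is induced by the inclusion of sheaves.

For any lattice, proper or not, we also consider
\begin{equation}
M_!=\rho_!L[\dim U],\qquad M_*=\rho_*L[\dim U].
\end{equation}
We shall see that both are perverse, and we denote by $M$ the image of $M_!\to M_*$. For a proper lattice, $M$ restricts to $V[n]$ on a dense open set.

\section{Hodge numbers}\label{Main}

The first ingredient describes $M$ near the diagonals and near infinity.

\begin{lemma}\label{lem1}
For every Baxter lattice, $M_!$ and $M_*$ are perverse and $M$ is simple. Moreover, the following holds.
\begin{itemize}
\item[\rm(i)] Let $d_{2i}\neq0$ and $f=x_i-x_{i+1}$. Then $M$ is not supported on $f=0$. The monodromy of its nearby cycles is semisimple, and $\psi_{f,\beta}M=0$ unless $\beta\equiv0$ or $\beta\equiv d_{2i}$ modulo $\ZZ$.
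\item[\rm(ii)] Let $f=1/x_i$. The monodromy of the nearby cycles is semisimple, and $\psi_{f,\beta}M=0$ unless $\beta\equiv d_{2i-1}$.
\item[\rm(iii)] Up to the perverse shift, a black cup replaces $M$ by its pullback, and a white cup by its direct image on $x_i=x_{i+1}$. An edge replaces $M$ by the middle extension of $M\otimes L((x_i-x_{i+1})^\alpha)$. A spike replaces $M$ by $\pr_*\overline M$. Here $\pr:\CC^n\times\PP^1\to\CC^n$ is the projection, and $\overline M$ is the middle extension of
\begin{equation}\label{kernel}
M(x_1,\dots,x_{i-1},z,x_{i+1},\dots,x_n)\otimes L((z-x_i)^\alpha),\qquad z\ne x_i,\infty .
\end{equation}
\end{itemize}
\end{lemma}

The proof is given in appendix~\ref{ApA}.

The second ingredient is a limit of vanishing exponents. A {\it germ} on $X$ is a family $\mu_t\in K_0(X)$, defined for small rational $t>0$. Two families are identified if they agree for all sufficiently small $t$. Sheaf operations act on germs termwise, and we put $(\psi_\beta\mu)_t=\psi_{f,t\beta}\,\mu_t$.

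\begin{lemma}\label{lem2}
There are $\ZZ[y^{\pm1}]$-modules $\cK(X)$ of germs, submodules $\cN(X)\subset K_0(X)$, and linear maps $\Lambda:\cK(X)\to K_0(X)/\cN(X)$ with the following properties. Below, $f$ is an equation of a hypersurface in $X$, defined in a neighbourhood of this hypersurface.
\begin{itemize}
\item[\rm(a)] On a point, the constant germ $1$ lies in $\cK$ and $\Lambda1=1$. Elements of $\cN(X)$ have $\chi_y=0$ at every point. If $X$ is irreducible and $\mu\in\cK(X)$, then for small $t$ the classes $\mu_t$ and $\Lambda\mu$ have the same $\chi_y$ at a generic point.
\item[\rm(b)] Both $\cK$ and $\cN$ are preserved by pullback along $X\times\CC\to X$, by projective direct images and by open restriction, and $\Lambda$ commutes with these operations. Both are preserved by $\jmath_!$ and $\iota^*$. Further, $\psi_{f,0}$ preserves $\cN$, and every $\psi_\beta$ preserves $\cK$. If $g$ is invertible on $X$, tensoring with $L(g^t)$ preserves $\cK(X)$ and does not change $\Lambda$.
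\item[\rm(c)] For $\mu\in\cK(X)$ only finitely many $\psi_\beta\mu$ are non-zero, and
\begin{equation}\label{limit}
\iota^*\Lambda\mu=\Lambda(\iota^*\mu)+(1-y)\sum_{\beta>0}\Lambda(\psi_\beta\mu),\qquad
\psi_{f,0}\,\Lambda\mu=\sum_{\beta}\Lambda(\psi_\beta\mu).
\end{equation}
\end{itemize}
\end{lemma}

This lemma is proved in appendix~\ref{ApB}. Together the two lemmas give our main result.

\begin{prop}\label{main}
For every proper Baxter lattice the local system $V$ is irreducible or zero, and
\begin{equation}\label{result}
\sum_p h^p\,y^p=\sH(y),
\end{equation}
where $\sH$ is the state sum \eqref{state}.
\end{prop}

The proof occupies appendix~\ref{ApC}.

\medskip
\textsl{Remark.} Smooth each crossing so that its black angles are joined exactly when it belongs to $A$. This produces $b_0(A)+b_1(A)$ closed loops. For $\pi(A)=\pi_0$ we have $b_1-b_0=|A|-\ell$, and therefore
\begin{equation}
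\sH(y)=(-y^{1/2})^\ell\sum_{\pi(A)=\pi_0}\bigl(y^{1/2}+y^{-1/2}\bigr)^{\rm loops}\prod_{e\in A}\bigl(-y^{\frac12\operatorname{sign}\alpha_e}\bigr).
\end{equation}
Turn the lattice into a tangle by placing each line at a height equal to its rapidity. Up to a monomial and the choice of mirror image, $\sH$ is the coefficient of the matching $\sigma_0=(12)(34)\cdots$ in the Kauffman bracket of this tangle. The bracket variable $\mathsf A$ is given by $\mathsf A^2=-y^{1/2}$.

\medskip
For a matching $\sigma$ of $\{1,\dots,2n\}$ put $D_\sigma=\prod(\xi_b-\xi_a)$, where the product runs over its pairs $a<b$. By the Pl\"ucker relation, every $D_\tau$ has a non-negative expansion in the linearly independent polynomials $D_\sigma$ with non-crossing $\sigma$.

\begin{cor}\label{rank}
Let $\tau$ be the matching of endpoints of a proper lattice. Then $\dim V$ is the coefficient of $D_{\sigma_0}$ in $D_\tau$. In particular, $\dim V\le(2n)^n$.
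\end{cor}

\begin{proof}
Identify non-crossing partitions with non-crossing matchings, and let $|\sigma|$ be the number of blocks. At $y=1$ a crossing acts on the state sum by $\pm(1-e_k)$, where $e_k$ is the Temperley--Lieb generator with loop value $2$; see \eqref{edge} and \eqref{spike}. By the Pl\"ucker relation, the exchange of $\xi_k$ and $\xi_{k+1}$ acts by $1-e_k$ in the basis $(-1)^{|\sigma|}D_\sigma$. A cup multiplies by $\pm(\xi_{k+1}-\xi_k)$. Thus $\dim V$ and the coefficient agree up to a sign, and both are non-negative. Setting $\xi_k=k$ gives the bound.
\end{proof}

\section{Fishnet integrals}\label{Fish}

Let $\Pi$ be a finite union of unit squares of the standard grid whose interior is connected and simply connected. The {\it fishnet graph} of $\Pi$ has an internal vertex at the centre of each square and an edge across each side. An edge across a boundary side is a leg, and it ends at an external vertex of its own. Following \cite{D22}, we put
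\begin{equation}
P=\prod_{e=vv'}(z_v-z_{v'}),\qquad \omega=\frac{dz_1\wedge\dots\wedge dz_\ell}{\sqrt P}.
\end{equation}
The Feynman integral is the integral of $|\omega|^2$ over $\CC^\ell$.

Cut off the corners of $\Pi$ and push its boundary sides slightly outwards. In the resulting disc, the diagonal straight lines through the midpoints of the sides form a proper Baxter lattice, whose graph is the fishnet. Give the rapidity $\frac12$ to the lines of slope $1$ and the rapidity $0$ to the others. Then $\alpha_e=\frac12$ and $w_e=y$ on vertical edges, while $\alpha_e=-\frac12$ and $w_e=1$ on horizontal edges. In particular, $L\simeq L(P^{-1/2})$.

\begin{cor}\label{fishnet}
For every fishnet graph, the class of $\omega$ and its derivatives span $V$, and the monodromy of $V$ is irreducible. The Hodge polynomial of $V$ is
\begin{equation}\label{fish}
\sH(y)=(-1)^\ell\sum_{B}\Bigl(\frac{1+y}{y}\Bigr)^{b_1(B)}\prod_{e\in B}(-w_e)
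\prod_{C}\Bigl(1+y-\sum_{\text{\rm legs $e$ at }C}w_e\Bigr).
\end{equation}
Here $B$ runs over the sets of edges between internal vertices, and $C$ over the components into which $B$ divides the internal vertices. The number of linearly independent periods of $\omega$, that is, the rank of its Picard--Fuchs system, equals $\sH(1)$.
\end{cor}

\begin{proof}
If $\pi(A)=\pi_0$, then $A$ contains at most one leg at each $C$. Summing over the legs in \eqref{state} gives \eqref{fish}. By proposition~\ref{main}, it remains to show that $\omega$ defines a non-zero class in $V$.

Since $P$ has degree four in each variable, $\omega$ has no pole along $z_v=\infty$. Compactify $U_x$ by blowing up all flats of the arrangement in $(\PP^1)^\ell$. As a logarithmic form, $\omega$ has along the divisor of a flat an order equal to the codimension minus half the number of vanishing factors of $P$.

A set of $s\ge2$ vertices of the square lattice spans at most $2s-3$ edges. Hence a collision of $s$ internal vertices has codimension $s-1$ and at most $2s-3$ vanishing factors. A collision of $s\geq1$ internal vertices with some $x_i$ or with $\infty$ has codimension $s$ and at most $2s-1$ such factors. Every flat is locally a product of these, so all the orders are positive. Thus $\omega\in H^{\ell,0}(m^c)$, and this space injects into $H^{\ell,0}(m^*)$.
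\end{proof}

The form $\omega$ generates the same variation $V$ in the cohomology of any smooth projective model of the double cover. Indeed, the kernel of the restriction to the open part splits off and has no component of type $(\ell,0)$.

For the traintrack with $N$ vertices, the sum \eqref{state} is computed by a $2\times2$ transfer matrix, whose two states record whether the current vertex is already connected to a leg. This matrix has rows $(-y,1)$ and $(2y,-1)$, and we obtain
\begin{equation}
\sH_{N+1}=(1+y)\sH_N+y\sH_{N-1},\qquad \sH_0=1,\quad \sH_1=1+y.
\end{equation}
The Hodge numbers are therefore Delannoy numbers.

For the window, an isolated internal vertex gives the factor zero in \eqref{fish}. The pairs of opposite edges, the triples of edges and the full cycle contribute $(1+y)^2$ times $1+y^2$, $6y$ and $-3y$ respectively. The first rectangles are as follows.
\begin{center}
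\begin{tabular}{c|l|r}
graph & Hodge numbers & periods\\ \hline
$1\times2$ & $1,3,1$ & $5$\\
$1\times3$ & $1,5,5,1$ & $12$\\
$1\times4$ & $1,7,13,7,1$ & $29$\\
$2\times2$ & $1,5,8,5,1$ & $20$\\
$2\times3$ & $1,7,21,31,21,7,1$ & $89$\\
$2\times4$ & $1,9,38,91,123,91,38,9,1$ & $401$
\end{tabular}
\end{center}
By corollary~\ref{rank}, the $N\times N$ fishnet has only $e^{O(N\log N)}$ periods, although its Calabi--Yau variety has dimension $N^2$.

By irreducibility, the monodromy-invariant Hermitian form on $V$ is unique up to a factor. Let $\mathcal A_h$ and $\mathcal A_v$ be the adjacency matrices of the internal vertices along horizontal and vertical edges.

\begin{cor}
The invariant Hermitian form has signature $\pm\det(\mathcal A_h-\mathcal A_v)$. For an $M\times N$ rectangle the signature is $\pm1$ if $M+1$ and $N+1$ are coprime, and $0$ otherwise.
\end{cor}

\begin{proof}
By the Hodge--Riemann relations the signature is $\pm\sH(-1)$. At $y=-1$ only the spanning forests rooted at the external vertices survive in \eqref{state}. Vertical edges have weight $1$ and horizontal edges have weight $-1$, so the matrix-tree theorem gives the determinant. For a rectangle this is the resultant of the characteristic polynomials of two paths. These are Chebyshev polynomials, and Euclid's algorithm gives the stated values.
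\end{proof}

\section*{Conclusion}

We have found the Hodge numbers and the number of periods for all two-dimensional fishnet integrals with generic external points. Proposition~\ref{main} also covers anisotropic fishnets and the hexagonal fishnets of \cite{D24}, for which one takes three families of lines.

Our formula describes the part of the cohomology generated by the holomorphic form. The rest of the cohomology depends on the choice of a smooth model and has not been considered. Coinciding external points and higher space-time dimensions are also outside the scope of the proof.

\appendix

\section{Proof of lemma~\ref{lem1}}\label{ApA}

We regard Hodge modules on $\CC^n$ as modules over the Weyl algebra.

\subsection{Yangian equations}

Let $r_k=\theta(a)$ if $k$ is the left end of the line $a$, and $r_k=\theta(a)+1$ if it is the right end. Put $a_k=r_k-r_{k+1}$, so that $a_k\equiv d_k$ modulo $\ZZ$. Consider two zero modes and one level-one generator of the Yangian of $\mathfrak{sl}(2)$:
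\begin{equation}
\mathsf P=\sum_i\partial_i,\quad
\mathsf K=\sum_i\bigl(x_i^2\partial_i+(a_{2i-1}+1)x_i\bigr),\quad
\mathsf Q=\sum_{i<j}(x_i-x_j)\partial_i\partial_j+\sum_ic_i\partial_i .
\end{equation}
Here $c_i-c_{i+1}=a_{2i}-1$. A vector annihilated by these three operators is called a {\it solution}. A common shift of the $c_i$ does not affect this notion.

Fix $k$ and put
\[
(\lambda,\lambda^\vee)=(x_i-x_{i+1},\,\partial_i)\ \text{ for }k=2i,\qquad
(\lambda,\lambda^\vee)=(\partial_i,\,-x_i)\ \text{ for }k=2i-1 .
\]
In both cases $[\lambda^\vee,\lambda]=1$. Let $\vartheta=\lambda\lambda^\vee$. Let $\cV$ be the algebra generated by $\lambda$, $\vartheta$ and the operators commuting with both $\lambda$ and $\lambda^\vee$.

For even $k$ we have $\mathsf Q\in-\lambda(\lambda^\vee)^2+(a_k-1)\lambda^\vee+\cV$. For odd $k$ we have $\partial_ix_i^2\partial_i=\vartheta(\vartheta+1)$. Multiplying $\mathsf Q$ or $\mathsf K$ by $\lambda$ on the left, we find that every solution satisfies
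\begin{equation}\label{bfun}
\vartheta(\vartheta-a_k)\Psi\in\lambda\cV\,\Psi .
\end{equation}

We call a module {\it torsion} if $\lambda$ acts on it locally nilpotently. For even $k$ these are the modules supported on $\lambda=0$. For odd $k$ they are the modules pulled back from the other $n-1$ variables. In both cases duality preserves holonomic torsion modules.

{\it If $a_k\notin\ZZ$, a torsion module contains no non-zero solution.} Indeed, $\vartheta$ acts on $\ker\lambda^{s}/\ker\lambda^{s-1}$ as $-s$, and $\lambda\cV$ acts as zero. Taking the smallest $s$ with $\lambda^s\Psi=0$, we get $s(s+a_k)=0$ from \eqref{bfun}, which is impossible for $s\ge1$.

\subsection{Action of the moves}

We prove by induction, using lemma~\ref{moves}, that $M_!$ and $M_*$ are perverse, and that $M$ is simple and contains a solution $\Psi\ne0$. This is clear for the empty lattice. Primes refer to the lattice after the move.

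\paragraph{Cups.}
The sheaves $M_!$, $M_*$ and $M$ are pulled back along a coordinate projection or pushed forward to a diagonal. Both operations are exact up to the shift, and both preserve simplicity. A cup at $k$ has $a'_k=-1$.

For a black cup the new variable enters $\mathsf K'$ only through $x_i^2\partial_i$, and the pullback of $\Psi$ is a solution.

For a white cup put $\Psi'=\delta(x_i-x_{i+1})\Psi$. We use $\lambda\,\delta'(\lambda)=-\delta(\lambda)$, $\lambda\,\delta''(\lambda)=-2\delta'(\lambda)$ and $c'_{i+1}-c'_i=2$. They show that $\mathsf P'$, $\mathsf K'$, $\mathsf Q'$ act on $\Psi'$ as $\mathsf P$, $\mathsf K$, $\mathsf Q$ act on $\Psi$, with $c_j=c'_j+1$ for $j\le i$ and $c_j=c'_{j+1}-1$ for $j\ge i$. These are the parameters before the move.

\paragraph{Crossings.}
A crossing exchanges $r_k$ and $r_{k+1}$. Thus $a_k\notin\ZZ$, $a'_k=-a_k$ and $a'_{k\pm1}=a_{k\pm1}+a_k$. Put $\nu=-a_k$. The operator $\mathsf P$ commutes with $\lambda$. For even $k$,
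\begin{align*}
\lambda^{-\nu}\mathsf K'\lambda^{\nu}&=\mathsf K'+\nu(x_i+x_{i+1}),\\
\lambda^{-\nu}\mathsf Q'\lambda^{\nu}&=\mathsf Q'-\nu\sum_{j\le i}\partial_j+\nu\sum_{j>i}\partial_j+\nu(a'_k-\nu)\lambda^{-1}.
\end{align*}
For odd $k$ we have $\lambda^{-\nu}x_i\lambda^\nu=x_i-\nu\lambda^{-1}$, and so
\begin{align*}
\lambda^{-\nu}\mathsf K'\lambda^{\nu}&=\mathsf K'-2\nu x_i-\nu(a'_k-\nu)\lambda^{-1},\\
\lambda^{-\nu}\mathsf Q'\lambda^{\nu}&=\mathsf Q'+\nu\sum_{j<i}\partial_j-\nu\sum_{j>i}\partial_j .
\end{align*}
Since $a'_k=\nu$, the terms with $\lambda^{-1}$ vanish. The right-hand sides are then $\mathsf K$ and $\mathsf Q$, the latter modulo $\mathsf P$. Hence $\Psi'=\lambda^\nu\Psi$ is a solution in $\lambda^\nu M[\lambda^{-1}]$.

From the definition of $U$ we have $M'_!=T_!M_!$ and $M'_*=T_*M_*$. For an edge, $T_!$ and $T_*$ are the two extensions across $\lambda=0$ of the twist by $L(\lambda^\alpha)$. For a spike, they are the two additive convolutions in $x_i$ with the Kummer sheaf of exponent $\alpha$. In both cases
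\begin{equation}
T_*M\simeq\lambda^\nu M[\lambda^{-1}].
\end{equation}
For a spike this follows because the Fourier transform in $x_i$ turns convolution into a tensor product and the exponent $\alpha$ into $-\alpha-1\equiv\nu$ (cf.\ \cite[Ch.~2]{Katz}). So $T_*$ is exact, and by duality so is $T_!$. Hence $M'_!$ and $M'_*$ are perverse, and $M'$ is the image of $T_!M\to T_*M$.

The cokernel of this map is torsion. For an edge this is clear. For a spike the cone of the map comes from the nearby cycles of \eqref{kernel} at $z=\infty$. They are constant along $x_i$, because $(z-x_i)^\alpha=z^\alpha(1-x_i/z)^\alpha$. Since a torsion module has no non-zero solutions, $\Psi'\in M'$.

The module $M$ is simple and contains a solution, so it is not torsion and embeds in $M[\lambda^{-1}]$. Thus $\Psi'\ne0$, and $T_*M$ is simple over the localized Weyl algebra. It follows that the quotient of $M'$ by any non-zero submodule is torsion. On the other hand, $T_!M$ has no non-zero torsion quotient, since $\lambda$ is invertible on its dual. Therefore $M'$ is simple, and the induction is complete.

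Statement (iii) is now clear except for the spike. There the extension across $z=x_i$ is the extension by zero, since $\alpha\notin\ZZ$. At $z=\infty$ the sheaf $\overline M$ is a quotient of the $!$-extension and a subsheaf of the $*$-extension. The kernel and the cokernel are perverse sheaves on $\CC^n\times\{\infty\}$. Applying $\pr_*$ to the two exact sequences shows that $\pr_*\overline M$ is perverse and equals the image of $T_!M\to T_*M$.

\subsection{Local exponents}

We use the following consequence of the $V$-filtration description of nearby cycles \cite{Kas}. Let a regular holonomic module be generated by $\Psi$, and let $f$ be a coordinate. Suppose that $b(f\partial_f)\Psi\in f\cV\Psi$, where $\cV$ is generated by $f\partial_f$, functions and the other derivatives. If the roots of the polynomial $b$ are simple and distinct modulo $\ZZ$, then the monodromy is semisimple, and $\psi_{f,\beta}$ vanishes unless $\beta$ is congruent to a root.

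Since $M$ is simple, it is generated by $\Psi$. Statement (i) follows from \eqref{bfun} and the absence of solutions in torsion modules. For $f=1/x_i$ we have $f\mathsf K\in-(f\partial_f-a_{2i-1}-1)+f\cV$, which gives (ii). \qed

\section{Proof of lemma~\ref{lem2}}\label{ApB}

A {\it datum} over $X$ is a quadruple $\gamma=(Z,D,\rho,g)$. Here $Z$ is smooth and connected, $\rho:Z\to X$ is projective, $D=\bigcup D_s$ is a simple normal crossing divisor, and $g$ is a product of rational powers of invertible functions on $Z\setminus D$. Let $\beta_s$ be the order of $g$ along $D_s$. Let $D_S^\circ$ be the set of points that lie on exactly the components $D_s$ with $s\in S$. We define
\begin{equation}\label{real}
[\gamma]_t=\bigl[(\rho|_{Z\setminus D})_!\,L(g^t)\bigr],\qquad
[\gamma]_0=\sum_{S\subset\{s:\ \beta_s>0\}}(1-y)^{|S|}\,[D_S^\circ].
\end{equation}
Both maps are extended to formal $\ZZ[y^{\pm1}]$-linear combinations $\eta$ of data. We call $\eta$ {\it null} if $[\eta]_t=0$ for all small $t>0$, and put
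\[
\cK(X)=\{[\eta]_t\},\qquad \cN(X)=\{[\eta]_0:\ \eta\text{ is null}\},\qquad \Lambda[\eta]_t=[\eta]_0 .
\]
The map $\Lambda$ is well defined by construction. The assertions on pullback, projective direct image, open restriction and tensoring with $L(g^t)$ follow directly from \eqref{real}.

\subsection{Generic points}

Over a dense open subset of $\rho(Z)$, the fibres of $(Z,D)$ are smooth projective varieties with normal crossing divisors. For small $t$, formula \eqref{EV} on such a fibre involves the sheaves $\Omega^p(\log D)(-\sum_{\beta_s\le0}D_s)$. By the residue exact sequences, their Euler characteristics, weighted with $(-y)^p$, add up to $\chi_y$ of the stalk of $[\gamma]_0$. Hence $[\gamma]_t$ and $[\gamma]_0$ have the same $\chi_y$ on this open set. This gives the last assertion of (a).

\subsection{Blow-ups}

Let $C\subset Z$ be a smooth connected centre of codimension $c$ having normal crossings with $D$, and let $J=\{s:C\subset D_s\}$. Let $\gamma'$ be the blown-up datum, with the exceptional divisor $E$ added to the boundary. Then $\beta_E=\sum_{s\in J}\beta_s$.

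If $J=\varnothing$, then $\beta_E=0$, and $\gamma$ has the same classes \eqref{real} as $\gamma'+\gamma|_C$.

If $J\ne\varnothing$, we claim that $\gamma$ and $\gamma'$ have the same classes. This is obvious for $t>0$. For $t=0$, the components not containing $C$ contribute the same factor to both. It therefore suffices to compare the contributions of the origin of a normal space $\CC^c$ and of the fibre $\PP^{c-1}$ of $E$. The computation is valid in $K_0$, because all bundles involved are Zariski locally trivial.

Put $w_s=y$ if $\beta_s>0$ and $w_s=1$ otherwise. On the normal space, the weights in \eqref{real} are the values of the function
\[
\phi=\prod_{s\in J}\bigl(1-w_s\mathbf 1_{z_s=0}\bigr).
\]
If $\beta_E\le0$, the fibre of $E$ contributes zero. Also $\phi(0)=0$, since some $w_s=1$. If $\beta_E>0$, the fibre contributes $(1-y)\int_{\PP^{c-1}}\phi$, where $\int$ sums the values against the classes of the strata. In this case some $w_s=y$, so
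\[
\phi(0)+(y-1)\int_{\PP^{c-1}}\phi=\int_{\CC^c}\phi=y^{c-|J|}\prod_{s\in J}(y-w_s)=0 .
\]
This proves the claim.

By Hironaka's principalization theorem \cite{Kol}, we may therefore replace any $\eta$ by $\eta'+\eta''$ without changing the classes \eqref{real}. Here $f\circ\rho=0$ on the data of $\eta'$, and $f\circ\rho$ is invertible outside $D$ on the data of $\eta''$.

\subsection{Nearby cycles}

Let $\gamma$ be a datum of the second kind, and let $\nu_s\ge0$ be the order of $f\circ\rho$ along $D_s$. We call $s$ vertical if $\nu_s>0$. Take $\beta\in\QQ$ and a non-empty set $J$ of vertical indices with $\beta_s=\beta\nu_s$ for all $s\in J$. Then $gf^{-\beta}$ restricts to $D_J^\circ$. It defines data on the components of $\bigcap_{s\in J}D_s$, with orders $\beta_s-\beta\nu_s$ for $s\notin J$. We denote their sum by $\gamma_{J,\beta}$ and put
\[
\gamma_\beta=\sum_J(1-y)^{|J|-1}\gamma_{J,\beta}.
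\]
Only finitely many $\gamma_\beta$ are non-zero. For each $\beta$ and small $t$ we have
\begin{equation}\label{DL}
\psi_{f,t\beta}[\gamma]_t=[\gamma_\beta]_t .
\end{equation}

This is the standard normal crossing computation (cf.\ \cite{DL}). Nearby cycles commute with $\rho_*$, so we work on $Z$ with $L(g^tf^{-t\beta})$ extended by zero. Its unipotent nearby cycles vanish on the non-vertical components. They also vanish on any vertical component around which this local system has non-trivial monodromy. For small $t$, only the strata $D_J^\circ$ described above remain. Along such a stratum the local system extends, and it is tensored with the cohomology of a torus of dimension $|J|-1$. The class of the latter is $(1-y)^{|J|-1}$.

Next, $[\gamma_{J,\beta}]_0$ is the sum of $(1-y)^{|S\setminus J|}[D_S^\circ]$ over the sets $S\supset J$ with $\beta_s>\beta\nu_s$ for $s\in S\setminus J$. Thus $\beta$ is the minimum of $\beta_s/\nu_s$ over the vertical indices in $S$, and $J$ is the set where it is attained. Consequently,
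\begin{equation}\label{sumS}
\sum_\beta[\gamma_\beta]_0=\sum_S(1-y)^{|S|-1}[D_S^\circ].
\end{equation}
The sum runs over the sets $S$ that contain a vertical index and have $\beta_s>0$ for all their non-vertical indices.

The terms with $\beta>0$ are those in which all $\beta_s$, $s\in S$, are positive. After multiplication by $1-y$ they give $\iota^*[\gamma]_0$. The full sum \eqref{sumS} equals $\psi_{f,0}[\gamma]_0$, as we see by applying the computation behind \eqref{DL} to the constant sheaf on each stratum in \eqref{real}. Therefore
\begin{equation}\label{formal}
\iota^*[\eta]_0=[\eta']_0+(1-y)\sum_{\beta>0}[\eta''_\beta]_0,\qquad
\psi_{f,0}[\eta]_0=\sum_\beta[\eta''_\beta]_0 ,
\end{equation}
while $\iota^*[\eta]_t=[\eta']_t$ and $\psi_{f,t\beta}[\eta]_t=[\eta''_\beta]_t$. This proves (c). It also shows that $\iota^*$ and $\psi_\beta$ preserve $\cK$. If $\eta$ is null, so are $\eta'$ and all $\eta''_\beta$. Hence $\iota^*$ and $\psi_{f,0}$ preserve $\cN$.

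By resolution of singularities, a combination $\eta$ over the complement of the hypersurface extends to a combination $\bar\eta$ over $X$ with $[\bar\eta]_t=\jmath_![\eta]_t$. So $\jmath_!$ preserves $\cK$. If $\eta$ is null, then $\bar\eta$ is null, and
\[
\jmath_![\eta]_0=[\bar\eta]_0-\iota_*\iota^*[\bar\eta]_0\in\cN(X).
\]
This completes the proof of (b).

\subsection{End of the proof}

Let $\eta$ be null. We show that $\chi_y$ of $[\eta]_0$ vanishes everywhere, by Noetherian induction on the union $\Sigma$ of the images of the data. We may assume that $X$ is affine.

By the computation at generic points, the claim holds on a non-empty open subset $\Sigma^\circ\subset\Sigma$. Choose $f$ that vanishes on $\Sigma\setminus\Sigma^\circ$ but not on all of $\Sigma$. The claim then holds where $f\neq0$. On $f=0$, formula \eqref{formal} expresses $[\eta]_0$ through null combinations lying over the smaller set $\Sigma\cap\{f=0\}$. The induction hypothesis applies to them. \qed

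\section{Proof of proposition~\ref{main}}\label{ApC}

Since $M$ is simple, its restriction to an open set is simple or zero. This proves the statement on irreducibility.

To compute the Hodge numbers, we multiply all rapidities by a rational $t\in(0,1]$. The result is again a Baxter lattice, with the same weights $w_e$. Let $M_t$ be its Hodge module, and put $\mu_t=(-1)^{\dim U}[M_t]$.

\subsection{Small rapidities}

For a partition $\pi$, let $\Delta_\pi\subset\CC^n$ be the diagonal where the coordinates in each block are equal. We prove by induction on the moves that $\mu\in\cK(\CC^n)$ and
\begin{equation}\label{claim}
\Lambda\mu=\Phi,\qquad \Phi=\sum_A\wt(A)\,[\Delta_{\pi(A)}].
\end{equation}
All equalities are understood modulo $\cN$. By lemma~\ref{lem2}(b), a class modulo $\cN$ is determined by its restrictions $\jmath^*$ and $\iota^*$.

We also use that $\iota^*=\psi_{f,0}$ on a middle extension with semisimple monodromy. Indeed, its unipotent vanishing cycles are the image of the logarithm of the monodromy, which is zero.

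A cup acts on both sides of \eqref{claim} by the same pullback or direct image. It remains to consider the crossings. Let $w$ be the weight of the new edge.

\paragraph{Case 1: edge.}
Put $f=x_i-x_{i+1}$ and $d=d_{2i}=-\alpha$. By lemma~\ref{lem1}, both $M_t$ and $M'_t$ are middle extensions with semisimple monodromy. The only germs $\psi_\beta\mu$ that can be non-zero are $\psi_0\mu$ and $\psi_d\mu$, and $\psi_\beta\mu'=\psi_{\beta+d}\,\mu$. Hence
\[
\iota^*\mu=\psi_0\mu,\qquad
\mu'=\jmath_!\bigl(\jmath^*\mu\otimes L(f^{t\alpha})\bigr)+\iota_*\psi_d\mu\in\cK(\CC^n).
\]
Let $\Phi'=\Lambda\mu'$, $\Phi_0=\Lambda\psi_0\mu$ and $\Phi_d=\Lambda\psi_d\mu$. Then $\jmath^*\Phi'=\jmath^*\Phi$. Recall that $w=1$ for $d>0$ and $w=y$ for $d<0$. Formulas \eqref{limit} give
\begin{equation}\label{three}
\iota^*\Phi=\Phi_0+(1-y/w)\Phi_d,\qquad
\psi_{f,0}\Phi=\Phi_0+\Phi_d,\qquad
\iota^*\Phi'=\Phi_d+(1-w)\Phi_0 .
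\end{equation}
Eliminating $\Phi_0$ and $\Phi_d$, we obtain
\[
\iota^*\Phi'=(1-w)\,\psi_{f,0}\Phi+\frac{w^2}{y}\bigl(\psi_{f,0}\Phi-\iota^*\Phi\bigr).
\]

If $i$ and $i+1$ lie in different blocks of $\pi$, then both $\psi_{f,0}$ and $\iota^*$ send $[\Delta_\pi]$ to $[\Delta_{\pi^+}]$, where $\pi^+$ merges the two blocks. If they lie in the same block, then $\psi_{f,0}[\Delta_\pi]=0$. Since $(w-1)(w-y)=0$, the move acts in these two cases by
\begin{equation}\label{edge}
[\Delta_\pi]\mapsto[\Delta_\pi]-w[\Delta_{\pi^+}],\qquad\text{respectively}\qquad
[\Delta_\pi]\mapsto\Bigl(1-w\,\frac{1+y}{y}\Bigr)[\Delta_\pi].
\end{equation}
This is the effect of the new edge on the state sum. It is either absent, or present with the weight $-w$, and in the second case it closes a cycle when present.

\paragraph{Case 2: spike.}
Let $\bar\mu$ be the germ of $\overline M$, with the sign fixed by $\mu'=\pr_*\bar\mu$. Let $\Phi(z)$ be the pullback of $\Phi$ to $\CC^n\times\CC$ in which $z$ replaces $x_i$.

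In the coordinates $z-x_i$, $z$ and $x_j$ $(j\ne i)$, the sheaf \eqref{kernel} is an external product. Along $z=x_i$ its extension has zero stalks. Its only non-zero nearby cycle germ there is $\psi_\alpha\bar\mu=\mu$. By \eqref{limit}, on $\CC^n\times\CC$ we get
\begin{equation}\label{finite}
\Lambda\bar\mu=\Phi(z)-w\,\Phi(z)\big|_{z=x_i}.
\end{equation}

At $z=\infty$ the exponent $td_{2i-1}$ from lemma~\ref{lem1}(ii) cancels the exponent $-t\alpha$ of the kernel. Thus, for $f=1/z$, we have $\iota^*\bar\mu=\psi_0\bar\mu$ and $\psi_\beta\bar\mu=0$ for $\beta\ne0$. In particular, $\bar\mu$ and $\mu'$ belong to $\cK$. Formulas \eqref{limit} now say that $\iota^*\Lambda\bar\mu=\psi_{f,0}\Lambda\bar\mu$. So each subvariety occurring in \eqref{finite} is simply replaced by its closure in $\CC^n\times\PP^1$.

We apply $\pr_*$. If $\{i\}$ is a block of $\pi$, then $z$ runs over $\PP^1$, whose class is $1+y$. Otherwise $z$ equals one of the other coordinates. The move acts in these two cases by
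\begin{equation}\label{spike}
[\Delta_\pi]\mapsto(1+y-w)[\Delta_\pi],\qquad\text{respectively}\qquad
[\Delta_\pi]\mapsto[\Delta_{\pi^-}]-w[\Delta_\pi],
\end{equation}
where $\pi^-$ makes $i$ a singleton. This is again the effect on the state sum. If the new edge is absent, the new vertex is isolated, and in the first case a component without external vertices appears. This proves \eqref{claim}.

\medskip
For a proper lattice, $\chi_y$ of $\mu_t$ at a generic point is $(-1)^\ell\sum_ph^p(t)y^p$, where $h^p(t)$ are the Hodge numbers for the rapidities $t\theta$. Only the terms with $\pi(A)=\pi_0$ contribute to the generic stalk of $\Phi$. By lemma~\ref{lem2}(a), formula \eqref{result} holds for small $t$.

\subsection{The rank}

Fix any rational $t\in(0,1]$. Let $\Phi$ now be the constructible function formed by the Euler characteristics of the stalks of $\mu_t$. The corresponding function for the total nearby cycles depends only on $\Phi$, and does so linearly \cite{Ver}.

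By lemma~\ref{lem1}, the total nearby cycles consist of the same two parts in case 1. They consist of a single part at each of $z=x_i$ and $z=\infty$ in case 2. Hence \eqref{three}, \eqref{finite} and the rule at infinity hold for these functions with $y=w=1$, and with the total nearby cycles in place of $\psi_{f,0}$. The same induction gives
\begin{equation}\label{dim}
\sum_ph^p(t)=\sH(1)\qquad\text{for all rational } t\in(0,1].
\end{equation}

\subsection{End of the proof}

Fix a generic $x$ and a normal crossing compactification of $U_x$. Let $\beta_s$ be the orders of $g$ along its boundary, and let $m^c(t)$ and $m^*(t)$ be the vectors in \eqref{EV} for $g^t$. Morphisms of mixed Hodge structures are strict, so
\[
h^p(t)=\operatorname{rank}\Bigl(H^{p,\ell-p}(m^c(t))\to H^{p,\ell-p}(m^*(t))\Bigr).
\]
The two vectors change only at the points $t_0\in(0,1]$ where $t_0\beta_s\in\ZZ$ for some $\beta_s\ne0$. These points are rational and finite in number.

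For $t$ close to such a point $t_0$ we have, componentwise,
\[
m^c(t_0)\ge m^c(t)\ge m^*(t)\ge m^*(t_0).
\]
The map at $t_0$ therefore factors through the map at $t$, and $h^p(t_0)\le h^p(t)$ for every $p$. By \eqref{dim}, all these inequalities are equalities. Thus $h^p(t)$ is constant on the rational points of $(0,1]$, and \eqref{result} holds at $t=1$. \qed

\end{document}
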